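\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}
\def\CM{\operatorname{\mathsf{CM}}}
\def\lCM{\operatorname{\underline{\mathsf{CM}}}}
\def\Tor{\operatorname{\mathsf{Tor}}}
\def\Ext{\operatorname{\mathsf{Ext}}}
\def\Ann{\operatorname{\mathsf{Ann}}}
\def\lhom{\operatorname{\underline{\mathsf{Hom}}}}
\def\NF{\operatorname{\mathsf{NF}}}
\def\V{\operatorname{\mathsf{V}}}
\def\Sing{\operatorname{\mathsf{Sing}}}
\def\Ker{\operatorname{\mathsf{Ker}}}
\def\Cok{\operatorname{\mathsf{Coker}}}
\def\height{\operatorname{\mathsf{ht}}}
\def\syz{\mathsf{\Omega}}
\def\a{\mathfrak{a}}
\def\e{\mathfrak{e}}
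\def\ft{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}

\begin{document}
\title[Isolated singularities and the dimension of $\CM_0(R)$]
{Isolated singularities and the dimension of $\CM_0(R)$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a Cohen-Macaulay local ring, and let $\CM_0(R)$ be the category of maximal Cohen-Macaulay modules that are free at every nonmaximal prime.
A theorem of Dao and Takahashi relates finiteness of the dimension of this category, and of its stable category, to annihilators of $\Ext$ and $\Tor$ and to $R$ being an isolated singularity.
A short proof of the whole theorem is given.
The main point is an explicit factorization of multiplication by a Jacobian minor through a free module, obtained by differentiating a finite free resolution.
It takes the place of the Noether differents and the strong generation theorems used in earlier proofs.
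\end{abstract}
\maketitle

\section{Introduction}

Following work of Bondal and Van den Bergh \cite{BV}, Rouquier \cite{R} measured the size of a triangulated category by counting the cones needed to reach every object from a fixed one.
Dao and Takahashi \cite{DT} carried this notion of dimension over to subcategories of modules, with extensions and syzygies in the roles of cones and shifts.

Let $R$ be a Cohen-Macaulay local ring.
We write $\CM_0(R)$ for the category of maximal Cohen-Macaulay modules that are free at all nonmaximal primes, and $\lCM_0(R)$ for its stable category.
Put
$$
\e=\bigcap_{\substack{i>0\\M,N\in\CM_0(R)}}\Ann\Ext_R^i(M,N),\qquad
\ft=\bigcap_{\substack{i>0\\M,N\in\CM_0(R)}}\Ann\Tor^R_i(M,N).
$$
The purpose of this paper is to give an elementary proof of the following result, which is \cite[Theorem 1.1]{DT}.

\begin{thm}[Dao--Takahashi]\label{main}
Let $(R,\m,k)$ be a Cohen-Macaulay local ring.
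\begin{enumerate}[\rm(1)]
\item
One has ${\rm(a)}\Leftrightarrow{\rm(b)}\Rightarrow{\rm(c)}\Rightarrow{\rm(d)}$ for the conditions below.
\begin{enumerate}[\rm(a)]
\item $\CM_0(R)$ has finite dimension.
\item $\e$ is $\m$-primary.
\item $\ft$ is $\m$-primary.
\item $R$ has at most an isolated singularity.
\end{enumerate}
All four are equivalent when $R$ is complete and equicharacteristic and $k$ is perfect.
\item
If $R$ is Gorenstein, one has ${\rm(a)}\Leftrightarrow{\rm(b)}\Rightarrow{\rm(c)}$ for the conditions below.
\begin{enumerate}[\rm(a)]
\item $\lCM_0(R)$ has finite dimension as a triangulated category.
\item The $R$-linear category $\lCM_0(R)$ has $\m$-primary annihilator.
\item $R$ has at most an isolated singularity.
\end{enumerate}
All three are equivalent when $R$ is complete and equicharacteristic and $k$ is perfect.
\end{enumerate}
\end{thm}

The deepest implication is ${\rm(d)}\Rightarrow{\rm(b)}$ in (1), since it asks for a single power of $\m$ that works for all modules.
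In \cite{DT} it is deduced from two quoted results on the sum of the Noether differents of $R$ over all its Noether normalizations: this ideal annihilates $\Ext$ (Wang \cite{W}), and it defines the singular locus (Yoshino \cite[Lemma (6.12)]{Y}).
The later treatment of Jacobian ideals by Iyengar and Takahashi \cite{IT2} also goes through Noether normalizations, using a derived Noether different.
The hypotheses for this implication have been weakened by Dey and Takahashi \cite{DeT}, and Kimura \cite{K} has shown that (1a) holds exactly when the completion of $R$ has an isolated singularity.
Kimura's argument covers mixed characteristic, which ours does not.
It rests on the strong generation theorems of \cite{DLT,IT1} and on parts of \cite{DT}, including ${\rm(a)}\Leftrightarrow{\rm(b)}$.

We replace this machinery with one formula.
Write $R=S/I$, where $S$ is regular and $I$ has height $h$.
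A maximal Cohen-Macaulay $R$-module $M$ has an $S$-free resolution $(F,\partial)$ of length $h$.
Let $s_1,\dots,s_h$ be null-homotopies on $F$ for elements $f_1,\dots,f_h\in I$, and let $D_1,\dots,D_h$ be derivations of $S$.
Then the composite
$$
M\xrightarrow{\ s_1\cdots s_h\ }F_h\otimes_SR\xrightarrow{\ D_h(\partial)\cdots D_1(\partial)\ }M
$$
is multiplication by $\det(D_jf_i)$.
The proof consists of the Leibniz rule and the Laplace expansion.
As the middle term is free, every Jacobian minor of size $h$ lies in $\e$, and ${\rm(d)}\Rightarrow{\rm(b)}$ follows from the classical Jacobian criterion.

That the Jacobian ideal annihilates $\Ext$ is due to Wang \cite{W}; what we contribute is this proof, which we have not seen elsewhere.
It has the following antecedents.
For $h=1$ it is the familiar trick of differentiating a matrix factorization.
The matrices $D_j(\partial)$ represent the Atiyah class, and their products occur in the work of Ang\'eniol and Lejeune-Jalabert \cite{AL} on fundamental classes.
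Products of Atiyah classes with null-homotopies are used for matrix factorizations by Dyckerhoff and Murfet \cite{DM}.

The implication ${\rm(c)}\Rightarrow{\rm(d)}$ becomes shorter as well.
In \cite[4.3--4.6]{DT} one passes from modules of finite length to all modules by two inductions on dimension and Krull's intersection theorem, and an annihilating element is raised to the power $2^{2\dim R}$.
Applying Krull's theorem to chains instead of homology removes the inductions and the exponent.
Related reductions appear in \cite[Proposition 2.4]{K}, and modules of finite length are also the theme of the recent preprint \cite{P}, of which we have seen only excerpts; we claim no priority for this step.
For ${\rm(a)}\Leftrightarrow{\rm(b)}$ we keep the strategy of \cite{DT}, and we prove the splitting that is quoted there from Takahashi \cite[Proposition 2.2]{T} by a row and a column operation.
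Apart from the triangulated structure of the stable category, only textbook commutative and homological algebra is assumed.

The paper is arranged as follows.
Section 2 fixes terminology and collects the formal properties of stable annihilators.
Section 3 treats the ideal $\ft$.
Section 4 proves the formula above and applies it to $\e$.
In Section 5 we bound the dimension of $\CM_0(R)$ and deduce Theorem \ref{main}.

\section{Preliminaries}

In this section we set up notation and express the ideal $\e$ by means of maps factoring through free modules.
All of this material is standard.

\begin{conv}
From now on $(R,\m,k)$ is a Cohen-Macaulay local ring of dimension $d$.
All $R$-modules, and all terms of free resolutions, are finitely generated.
An ideal is called \emph{$\m$-primary} if it contains a power of $\m$; the unit ideal is allowed, so that regular rings are covered.
We write $\Sing R$ for the set of primes $\p$ with $R_\p$ not regular, so $R$ has at most an isolated singularity when $\Sing R\subseteq\{\m\}$.
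For a module $M$, we write $\NF(M)$ for the set of primes at which $M$ is not free, and $\syz^iM$ for the $i$-th syzygy in its minimal free resolution.
Any other free resolution yields $\syz^iM$ up to a free summand.
The module $\lhom_R(M,N)$ consists of the homomorphisms modulo those factoring through free modules.
These are the morphisms of the stable category $\lCM(R)$ of the category $\CM(R)$ of maximal Cohen-Macaulay modules.
The \emph{annihilator} of an $R$-linear category is the ideal of elements that kill all its morphisms.
\end{conv}

When $R$ is Gorenstein, $\lCM(R)$ is triangulated with shift $\syz^{-1}$, and short exact sequences in $\CM(R)$ induce exact triangles \cite{B}.

\begin{dfn}[\cite{DT,R}]
(1) For a class $\mathcal X$ of modules, $[\mathcal X]$ is the closure of $\mathcal X\cup\{R\}$ under finite direct sums, direct summands and syzygies.
For a module $G$ put $[G]_1=[\{G\}]$, and for $r\ge2$ put $[G]_r=[\mathcal E]$, where $\mathcal E$ consists of the middle terms of the exact sequences $0\to L\to M\to N\to0$ with $L\in[G]_{r-1}$ and $N\in[G]_1$.
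The \emph{dimension} of a subcategory $\mathcal X$ of modules is the infimum of the $r\ge0$ with $\mathcal X=[G]_{r+1}$ for some $G\in\mathcal X$.

(2) Let $R$ be Gorenstein.
The subcategories $\langle G\rangle_r$ of $\lCM(R)$, and the \emph{dimension} of a subcategory of $\lCM(R)$, are defined in the same way, with shifts in both directions for syzygies and exact triangles for exact sequences.
\end{dfn}

\begin{rem}\label{closed}
By the depth lemma and localization, $\CM_0(R)$ contains $R$ and the $d$-th syzygy of every module of finite length, and it is closed under direct summands, extensions and syzygies.
If $R$ is Gorenstein, $\lCM_0(R)$ is a thick subcategory of $\lCM(R)$.
Thus for $G\in\CM_0(R)$ we have $[G]_r\subseteq\CM_0(R)$, and in the Gorenstein case $[G]_r\subseteq\langle G\rangle_r\subseteq\lCM_0(R)$ as classes of objects.
\end{rem}

For a module $M$, put $\a(M)=\Ann\lhom_R(M,M)$.
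So $a\in\a(M)$ means that multiplication by $a$ on $M$ factors through a free module, or equivalently, that it lifts along a given surjection from a free module onto $M$.
For the first assertion below, compare \cite[Lemma 3.8]{DeT}.

\begin{lem}\label{ann}
Let $M$ and $G$ be $R$-modules.
\begin{enumerate}[\rm(1)]
\item
The ideal $\a(M)$ kills $\lhom_R(M,-)$, $\Ext_R^{>0}(M,-)$ and $\Tor^R_{>0}(M,-)$, and it equals $\Ann\Ext_R^1(M,\syz M)$.
\item
$\V(\a(M))=\NF(M)$.
\item
One has $\a(G)^r\subseteq\a(M)$ if $M\in[G]_r$.
The same holds if $R$ is Gorenstein, $G\in\CM(R)$ and $M\in\langle G\rangle_r$.
\end{enumerate}
\end{lem}

\begin{proof}
The functors in (1) are $R$-linear in $M$ and vanish for free $M$, so $\a(M)$ kills them.
Let $\xi\in\Ext_R^1(M,\syz M)$ be the class of $0\to\syz M\to F\to M\to0$.
Multiplication by $a$ on $M$ lifts to $F$ if and only if $a\xi=0$, so $\a(M)=\Ann\xi$.
This completes (1).
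It also gives (2), as $\xi_\p=0$ exactly when $M_\p$ is free.

By (1), $\a(M)$ is the annihilator of $\Ext_R^{>0}(M,-)$.
Hence $\a(R)=R$, $\a(M\oplus N)=\a(M)\cap\a(N)$ and $\a(M)\subseteq\a(\syz M)$, and an exact sequence $0\to L\to M\to N\to0$ gives $\a(L)\a(N)\subseteq\a(M)$.
In the Gorenstein case, $\a(M)$ is also the annihilator of $\lhom_R(M,-)$ on $\lCM(R)$, so it is invariant under shifts and satisfies the same inclusion for exact triangles.
Now (3) follows by induction on $r$.
\end{proof}

As $\CM_0(R)$ is closed under syzygies, the first assertion of the lemma yields
\begin{equation}\label{ideals}
\Ann\lCM_0(R)=\bigcap_{M\in\CM_0(R)}\a(M)=\e\subseteq\ft.
\end{equation}

\section{Annihilators of $\Tor$ and the singular locus}

This section shows that every singular prime contains $\ft$.
We first observe that annihilation of $\Tor$ can be tested on modules of finite length.

\begin{lem}\label{krull}
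Let $a\in R$ and $n\ge0$.
If $a\Tor_n^R(M,N)=0$ whenever $M$ and $N$ have finite length, then $a\Tor_n^R(M,N)=0$ for all $M$ and $N$.
\end{lem}

\begin{proof}
Let $M$ be a module such that $a$ kills $\Tor_n^R(M,-)$ on modules of finite length, and let $F$ be a free resolution of $M$.
Take any module $N$ and a cycle $z\in F_n\otimes N$, and let $B\subseteq F_n\otimes N$ be the module of boundaries.
For each $s$ the image of $az$ in $F\otimes N/\m^sN$ is a boundary.
By Krull's intersection theorem,
$$
az\in\bigcap_{s>0}\bigl(B+\m^s(F_n\otimes N)\bigr)=B.
$$
Thus $a$ kills $\Tor_n^R(M,-)$ on all modules.
By hypothesis this applies to every $M$ of finite length.
By the symmetry of $\Tor$, it then applies to every $M$.
\end{proof}

\begin{prop}\label{tor}
One has $\Sing R\subseteq\V(\ft)$.
\end{prop}

\begin{proof}
Let $\p$ be a prime and $a\in\ft\setminus\p$.
If $M,N$ have finite length, then $a$ kills $\Tor_1^R(\syz^dM,\syz^dN)\cong\Tor_{2d+1}^R(M,N)$.
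By Lemma \ref{krull} it kills $\Tor_{2d+1}^R(R/\p,R/\p)$.
Hence $\Tor_{2d+1}^{R_\p}(\kappa(\p),\kappa(\p))=0$, and $R_\p$ is regular.
\end{proof}

\section{Annihilators of $\Ext$ and Jacobian minors}

In this section we produce elements of $\e$.
The next proposition is the key to the paper.

\begin{prop}\label{key}
Let $R=S/I$ for a commutative ring $S$, and let $M$ be an $R$-module having an $S$-free resolution
$$
F=(0\to F_h\xrightarrow{\partial}\cdots\xrightarrow{\partial}F_0\to0).
$$
For any $f_1,\dots,f_h\in I$ and any derivations $D_1,\dots,D_h:S\to S$, the image of $\det(D_jf_i)$ in $R$ belongs to $\a(M)$.
\end{prop}

\begin{proof}
Since $f_iM=0$, there is an $S$-linear map $s_i:F\to F$ of degree $1$ with $\partial s_i+s_i\partial=f_i$.
Fix bases of $F_0,\dots,F_h$, and let $D_j$ act on matrices entrywise.
Put $\lambda_j=D_j(\partial)$, which is an $S$-linear map $F\to F$ of degree $-1$.
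Applying $D_j$ to $\partial^2=0$ and to $\partial s_i+s_i\partial=f_i$, we get
$$
\lambda_j\partial+\partial\lambda_j=0,\qquad
\lambda_js_i+s_i\lambda_j+\partial D_j(s_i)+D_j(s_i)\partial=D_jf_i.
$$
On $\overline F=F\otimes_SR$, where $f_i$ acts as zero, both $s_i$ and $\lambda_j$ anticommute with $\partial$.
So they act on the homology $H$ of $\overline F$, and
\begin{equation}\label{comm}
\lambda_js_i+s_i\lambda_j=D_jf_i\quad\text{on }H.
\end{equation}
Let $m\in H_0=M$.
Then $\lambda_jm\in H_{-1}=0$.
Moving $\lambda_j$ to the right by \eqref{comm}, we obtain
$$
\lambda_j\,s_{i_1}\cdots s_{i_r}m=\sum_{l=1}^r(-1)^{l-1}(D_jf_{i_l})\,s_{i_1}\cdots\widehat{s_{i_l}}\cdots s_{i_r}m
$$
for any indices, where the hat marks an omitted factor.
Induction on $r$ and Laplace expansion along the column $j_1$ now give
$$
\lambda_{j_r}\cdots\lambda_{j_1}s_{i_1}\cdots s_{i_r}m=\det(D_{j_b}f_{i_a})_{1\le a,b\le r}\cdot m.
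$$
Finally, $H_h$ is a submodule of $\overline F_h$ because $F_{h+1}=0$.
Therefore multiplication by $\det(D_jf_i)$ on $M$ is the composite
$$
M=H_0\xrightarrow{\ s_1\cdots s_h\ }H_h\hookrightarrow\overline F_h\xrightarrow{\ \lambda_h\cdots\lambda_1\ }\overline F_0\twoheadrightarrow M,
$$
which passes through the free $R$-module $\overline F_h$.
\end{proof}

We combine this with the Jacobian criterion for power series rings, in the following form; see \cite{N} or \cite[\S30]{M}.
Although it is classical, a proof is recalled in Remark \ref{jacproof}.

\begin{lem}[Jacobian criterion]\label{jac}
Let $k$ be perfect, and let $P$ be a prime ideal of $S=k[[X_1,\dots,X_n]]$.
If $f_1,\dots,f_h\in P$ have linearly independent classes in $PS_P/P^2S_P$, then some $h\times h$ minor of $(\partial f_i/\partial X_j)$ is not in $P$.
\end{lem}

\begin{prop}\label{ext}
If $R$ is complete and equicharacteristic and $k$ is perfect, then $\V(\e)\subseteq\Sing R$.
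\end{prop}

\begin{proof}
By Cohen's structure theorem, $R=S/I$ with $S=k[[X_1,\dots,X_n]]$.
Put $h=n-d=\height I$.
Let $\p=P/I$ be a prime such that $R_\p$ is regular.
Then $IS_P$ is generated by part of a regular system of parameters of $S_P$, and its height is at least $h$.
So there are $f_1,\dots,f_h\in I$ with linearly independent classes in $PS_P/P^2S_P$, and Lemma \ref{jac} provides an $h\times h$ minor $\delta\notin P$ of their Jacobian matrix.
By the Auslander--Buchsbaum formula, each $M\in\CM(R)$ has projective dimension at most $h$ over $S$.
Proposition \ref{key} and \eqref{ideals} show that the image of $\delta$ lies in $\e$.
Hence $\e\not\subseteq\p$.
\end{proof}

\begin{rem}\label{jacproof}
Here is a proof of Lemma \ref{jac}.
Put $V=PS_P/P^2S_P$.
A coefficient field $K$ of $S_P/P^2S_P$ decomposes this ring as $K\oplus V$.
As $V^2=0$, projection onto $V$ gives a derivation $D:S\to V$ that sends each $f\in P$ to its class.
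Consider the derivation
$$
E:S\to V,\qquad E(f)=D(f)-\sum_j\frac{\partial f}{\partial X_j}D(X_j),
$$
which kills the $X_j$.
It suffices to choose $K$ so that $E=0$, for then a $\kappa(P)$-linear relation among the rows of $(\partial f_i/\partial X_j)$ is a relation among the classes of the $f_i$.

In characteristic $p>0$ any $K$ will do, since $E$ kills $p$-th powers and $S=S^p[X_1,\dots,X_n]$.
In characteristic zero, let $A=k[[t_1,\dots,t_c]]\subseteq S$, where the $t_i$ lift a system of parameters of $S/P$.
The map $A\to S/P$ is injective and finite.
So $S_P/P^2S_P$ contains the fraction field of $A$, and in characteristic zero this subfield extends to a coefficient field $K$.
Then $D$ is $A$-linear and factors through the finite $A$-module $S/P^2$.
Hence $E(S)$ lies in a finitely generated $S$-submodule $W$ of $V$.
Let $\n$ be the maximal ideal of $S$.
Since $E$ kills $k[X_1,\dots,X_n]$, we have $E(S)=E(\n^{s+1})\subseteq\n^sW$ for all $s$, and $E=0$ by Krull's intersection theorem.
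\end{rem}

\section{Finiteness of the dimensions of $\CM_0(R)$ and $\lCM_0(R)$}

In this section we pass from annihilation to generation, and then prove the main theorem.
The first half of the next proof establishes the case of \cite[Proposition 2.2]{T} that we need, and the second half follows \cite[Proposition 6.1]{DT}.

\begin{prop}\label{gen}
Let $x_1,\dots,x_d\in\e$ be a system of parameters of $R$, and choose $r\ge1$ with $\m^r\subseteq(x_1,\dots,x_d)$.
Then $\CM_0(R)=[\syz^dk]_r$.
\end{prop}

\begin{proof}
Let $M\in\CM_0(R)$ and put $M_i=M/(x_1,\dots,x_i)M$.
We claim that for $0\le i\le d$ the module $M_i$ has a free resolution $(F,\partial)$ whose $i$-th syzygy $L=\Cok\partial_{i+1}$ belongs to $\CM_0(R)$ and has $M$ as a direct summand.

This is clear for $i=0$.
Suppose that $F$ is given for some $i<d$, and put $x=x_{i+1}$.
As $x$ is a nonzerodivisor on $M_i$, the mapping cone of $x:F\to F$ resolves $M_{i+1}$.
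Its $(i+1)$-st syzygy is the cokernel of
$$
\Delta=\begin{pmatrix}\partial_{i+2}&x\\0&-\partial_{i+1}\end{pmatrix}:
F_{i+2}\oplus F_{i+1}\to F_{i+1}\oplus F_i.
$$
Let $\pi:F_i\to L$ be the projection.
By \eqref{ideals} there is $\sigma:L\to F_i$ with $\pi\sigma=x$.
Then $\pi(x-\sigma\pi)=0$, so $x-\sigma\pi=\partial_{i+1}t$ for some $t:F_i\to F_{i+1}$.
It follows that $\partial_{i+1}(x-t\partial_{i+1})=0$, so $x-t\partial_{i+1}=\partial_{i+2}u$ for some $u:F_{i+1}\to F_{i+2}$.
Therefore
$$
\begin{pmatrix}1&t\\0&1\end{pmatrix}\Delta\begin{pmatrix}1&-u\\0&1\end{pmatrix}
=\begin{pmatrix}\partial_{i+2}&0\\0&-\partial_{i+1}\end{pmatrix},
$$
and $\Cok\Delta\cong\Ker\pi\oplus L$.
This module lies in $\CM_0(R)$ and has $M$ as a direct summand, which proves the claim.

Next, $\m^jN=0$ implies $\syz^dN\in[\syz^dk]_j$ for any module $N$ and $j\ge1$.
This follows by induction on $j$ from the horseshoe lemma applied to $0\to\m N\to N\to N/\m N\to0$.
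In particular $\syz^dM_d\in[\syz^dk]_r$, and the claim for $i=d$ gives $M\in[\syz^dk]_r$.
The reverse inclusion holds by Remark \ref{closed}.
\end{proof}

The main theorem is now a matter of assembling the pieces.

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{ideals}, conditions (1b) and (2b) both say that $\e$ is $\m$-primary, and this implies (1c).

Assume (1a) or (2a), so that $\CM_0(R)=[G]_r$ or $\lCM_0(R)=\langle G\rangle_r$ for some $G\in\CM_0(R)$ and $r\ge1$.
Lemma \ref{ann} and \eqref{ideals} give $\a(G)^r\subseteq\e$ and $\V(\a(G))\subseteq\{\m\}$.
So $\e$ is $\m$-primary.

Conversely, if $\e$ is $\m$-primary, it contains a system of parameters, and Proposition \ref{gen} gives $\CM_0(R)=[\syz^dk]_r$ for some $r$.
When $R$ is Gorenstein, Remark \ref{closed} then gives $\lCM_0(R)=\langle\syz^dk\rangle_r$.
Thus ${\rm(a)}\Leftrightarrow{\rm(b)}$ holds in both parts.

By Proposition \ref{tor}, condition (1c) implies $\Sing R\subseteq\{\m\}$, which is (1d) and (2c).
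If $\Sing R\subseteq\{\m\}$ and $R$ is complete and equicharacteristic with $k$ perfect, then $\e$ is $\m$-primary by Proposition \ref{ext}.
\end{proof}

The same argument recovers \cite[Proposition 5.4]{DT}.
Dao and Takahashi derive their results on subcategories of infinite dimension by combining this statement with earlier classification theorems, which we do not revisit.

\begin{cor}
Let $\mathcal X$ be a subcategory of finite dimension with $\CM_0(R)\subseteq\mathcal X\subseteq\CM(R)$, or, when $R$ is Gorenstein, with $\lCM_0(R)\subseteq\mathcal X\subseteq\lCM(R)$.
Then $\bigcup_{M\in\mathcal X}\NF(M)=\Sing R$.
\end{cor}

\begin{proof}
Write $\mathcal X$ as $[G]_r$ or $\langle G\rangle_r$ with $G\in\mathcal X$.
Then $\a(G)^r\subseteq\e\subseteq\ft$, so $\Sing R\subseteq\V(\ft)\subseteq\NF(G)$.
On the other hand, a maximal Cohen-Macaulay module is free at every prime outside $\Sing R$.
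\end{proof}

\begin{rem}
The derivations in Proposition \ref{key} need not be $k$-linear, and this makes the perfectness of $k$ unnecessary.
Indeed, Nagata's criterion (\cite{N}, \cite[Theorem 30.10]{M}) says that for any field $k$ and any prime $P$ of height $c$ in $S=k[[X_1,\dots,X_n]]$ there are $g_1,\dots,g_c\in P$ and derivations $D_1,\dots,D_c$ of $S$ with $\det(D_jg_i)\notin P$.
The $D_j$ then induce an isomorphism $PS_P/P^2S_P\to\kappa(P)^c$, so Lemma \ref{jac} holds with them in place of the partial derivatives.
The rest of the proof is unchanged.
This extension of Theorem \ref{main} is known by the methods of \cite{DeT,K}.
\end{rem}

\end{document}
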